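\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wmu}{\widetilde{\mu}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\FixC}{\mathrm{Fix}_{\mathrm{Cont},I}(F)}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[The action of Hamiltonian homeomorphisms]{A short construction of the action function of Hamiltonian homeomorphisms on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Jian Wang extends the symplectic action on contractible fixed points to measure-preserving homeomorphisms of a closed oriented surface of genus $g\geq1$, under a boundedness condition on linking numbers. We give a short proof of this theorem in all three of its cases. The linking number whose mean is the action difference is written as a Birkhoff average of one continuous function, and this function is shown to be bounded above and below up to coboundaries. The coboundaries come from longest paths in a weighted graph. The only result we take from surface dynamics is Franks' lemma.
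\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a closed oriented surface of genus $g\geq1$, and let $I=(F_t)_{t\in[0,1]}$ be an isotopy from the identity to a homeomorphism $F$. Write $\FixC$ for the set of fixed points $z$ whose trajectory $I(z):t\mapsto F_t(z)$ is a contractible loop. If $I$ is generated by a Hamiltonian $H$ with respect to an area form $\omega$, such a point has the classical action
\[
\mathcal{A}_H(z)=\int_{D_z}\omega-\int_0^1H_t(F_t(z))\,\dd t,
\]
where $D_z$ is a singular disk bounded by $I(z)$.

Wang \cite{W1} found a description of $\mathcal{A}_H$ that makes sense without $H$ and with an invariant measure in place of $\omega$. Let $\pi:\wM\to M$ be the universal cover and $f$ the lift of $F$ determined by $I$. Two fixed points $a,b$ of $f$ and a recurrent point $z$ of $F$ may have a \emph{linking number} $i(a,b,z)$, which is the rate at which the lifts of the orbit of $z$ pass between $a$ and $b$. The action difference is the integral of this number. The difficulty is to show that the integral exists, since a homeomorphism can turn arbitrarily fast near a fixed point. The \emph{weak boundedness property} (WB-property) limits this turning on the fixed points only. All these notions are recalled in Sections \ref{sec:notation} and \ref{sec:linking}.

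Our goal is a simple proof of the main theorem of \cite{W1}, Theorem 0.1 there. We state it with the definition of the action written out.

\begin{thm}[Wang]\label{thm:main}
Let $\mu$ be a finite $F$-invariant Borel measure on $M$ with rotation vector $\rho_{M,I}(\mu)=0$ and with no atom in $\FixC$. Assume one of the following:
\begin{itemize}
\item[(i)] $F$ and $F^{-1}$ are differentiable (not necessarily $C^1$);
\item[(ii)] $I$ has the WB-property and $\mu$ has total support;
\item[(iii)] $I$ has the WB-property and $\mu$ is ergodic.
\end{itemize}
Then:
\begin{enumerate}
\item For distinct $a,b\in\Fix(f)$, the linking number $i(a,b,z)$ exists for $\mu$-almost every $z$, and $i(a,b,\cdot)\in L^\infty(\mu)$.
\item There is a function $L_\mu:\FixC\to\R$, unique up to an additive constant, such that for all distinct $a,b\in\Fix(f)$,
\begin{equation}\label{eq:action}
L_\mu(\pi(a))-L_\mu(\pi(b))=\int_M i(a,b,z)\,\dd\mu(z).
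\end{equation}
\item If $I$ is generated by a smooth Hamiltonian $H$, and $\omega$ defines both the orientation and the measure $\mu$, then $L_\mu-\mathcal{A}_H$ is constant.
\end{enumerate}
\end{thm}

In \cite{W1} the difference in \eqref{eq:action} is taken in the opposite order, which amounts to reversing the orientation of $M$. With the conventions fixed below, our order is the one for which (3) holds.

The proof in \cite[Sections 3--6]{W1} cuts the lifted orbits into excursions from a neighborhood of infinity. It estimates them separately for contractible fixed points, for other fixed points, and for recurrent points whose lifts do or do not close up. It then uses first return maps and Kac's lemma, and in case (ii) it appeals to Le Calvez's extension of the Poincar\'e--Birkhoff theorem \cite{LC}. The construction is recalled and used in \cite{W2,Jo}. We know of no other proof of the theorem.

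We replace these steps by one inequality. The linking number is a Birkhoff average, along returns, of a continuous function $\varphi$ on $M\setminus\pi(\{a,b\})$. Although $\varphi$ may be unbounded, we show that
\[
\pm\varphi\leq C+v_\pm\circ F-v_\pm\qquad\mu\text{-almost everywhere},
\]
with $C$ constant and $v_\pm$ locally bounded. Existence and integrability then follow together from Birkhoff's theorem. The function $\varphi$ also reduces the cocycle relation to the additivity of arguments, and statement (3) to two integrations by parts.

Several ingredients are borrowed. From \cite{W1} we keep the definitions, the blow-up argument in case (i), the proof of Proposition \ref{prop:properties}(2), and the idea of comparing the width and the length of a disk chain by applying Franks' lemma \cite{F} to different lifts of an annulus map. The version of that lemma for closed disks is due to Guillou and Le Roux (see \cite{LR}). Attractors made of the tiles reachable from a given one are a standard tool of Brouwer theory \cite{LS,BCLP}. Our potentials are the usual longest-path potentials of a weighted graph, analogous to the sub-actions of ergodic optimization \cite{Je}. In case (ii) they play the role of the Brouwer line given by the Guillou--Sauzet theorem \cite{G}, which we do not use. Measuring rotation with circle-valued maps goes back to Schwartzman \cite{S}, and the function $W$ of Section \ref{sec:classical} is classical (see \cite{GK}).

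Sections \ref{sec:notation} and \ref{sec:classical} contain the definitions and the classical action. Section \ref{sec:chains} constructs the potentials. Section \ref{sec:linking} expresses the linking number through $\varphi$, and Section \ref{sec:bounded} proves the inequality above. The theorem is deduced in Section \ref{sec:action}.

\section{Notation and Definitions}\label{sec:notation}

\subsection{Isotopies and lifts}
We identify $\wM$ with $\C$ by an orientation preserving diffeomorphism. Homeomorphisms and isotopies of $\wM$ extend to the sphere $\mathbf{S}=\wM\cup\{\infty\}$ by fixing $\infty$. Let $\widetilde I=(\wF_t)_{t\in[0,1]}$ be the lift of $I$ that starts at the identity, and put $f=\wF_1$. We write $\Fix(f)$ for the set of its fixed points in $\wM$, so that $\FixC=\pi(\Fix(f))$. The concatenation of $I(z),I(F(z)),\dots,I(F^{n-1}(z))$ is denoted by $I^n(z)$, and likewise for other isotopies.

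The measure $\mu$ lifts to an $f$-invariant measure $\wmu$ on $\wM$, which is finite on bounded sets. We give $\infty$ mass zero. For a function $u$ that vanishes near $\infty$, set
\[
\pi_*u(z)=\sum_{\pi(x)=z}u(x).
\]
This sum is locally finite, and $\pi_*(u\circ f)=(\pi_*u)\circ F$. If $K\subset\wM$ is compact, then $\pi_*\mathbf{1}_K$ is bounded. Birkhoff sums are written $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ F^j$.

\subsection{Rotation vector}
A \emph{return sequence} of $z\in M$ is a sequence of integers $n_j\to+\infty$ with $F^{n_j}(z)\to z$. The point $z$ is \emph{recurrent} if it has one, as $\mu$-almost every point does. We say that a quantity depending on $n$ \emph{converges along returns} if it has the same finite limit along all return sequences of $z$.

Let $z$ be recurrent and let $U$ be an open disk containing $z$. When $F^n(z)\in U$, let $\sigma_n$ be a path in $U$ from $F^n(z)$ to $z$. The \emph{rotation vector} $\rho_{M,I}(z)\in H_1(M,\R)$ is the limit along returns of $\frac1n[I^n(z)\sigma_n]$. It exists almost everywhere and is bounded \cite{S}, and $\rho_{M,I}(\mu)$ is its integral.

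\subsection{The weak boundedness property}
For distinct $a,c\in\Fix(f)$, let $i(a,c)\in\Z$ be the winding number around $0$ of the loop $t\mapsto\wF_t(c)-\wF_t(a)$.

\begin{defn}
The isotopy $I$ has the \emph{WB-property} if, for each $a\in\Fix(f)$, the function $c\mapsto i(a,c)$ is bounded on $\Fix(f)\setminus\{a\}$.
\end{defn}

\section{The Classical Action}\label{sec:classical}

Suppose in this section that $I$ is generated by the vector field $\xi_t$ with $\iota_{\xi_t}\omega=-\dd H_t$, where $H$ is smooth. It is well known that the area measure then has rotation vector zero, so case (i) of the theorem applies to it. Choose a primitive $\lambda$ of $\widetilde\omega=\pi^*\omega$ and define on $\wM$
\[
W(x)=\int_{\widetilde I(x)}\lambda-\int_0^1H_t(F_t(\pi(x)))\,\dd t .
\]
If $\widetilde\xi_t$ is the lift of $\xi_t$, Cartan's formula gives $\frac{\dd}{\dd t}\wF_t^*\lambda=\dd\big(\wF_t^*(\lambda(\widetilde\xi_t)-H_t\circ\pi)\big)$. Integrating in $t$, and applying Stokes' theorem to a disk bounded by $\widetilde I(a)$, we get
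\begin{equation}\label{eq:W}
\dd W=f^*\lambda-\lambda,\qquad W(a)=\mathcal{A}_H(\pi(a))\quad\text{for }a\in\Fix(f).
\end{equation}

\section{Disk Chains and Potentials}\label{sec:chains}

\subsection{Chains in the plane}
A set is \emph{free} for a map if it is disjoint from its image. We use Franks' lemma in the following form.

\begin{lem}[Franks \cite{F}]\label{lem:franks}
Let $h$ be an orientation preserving homeomorphism of $\R^2$. If there are pairwise disjoint free open disks $D_j$, $j\in\Z/n\Z$, such that $h(D_j)$ meets $D_{j+1}$ for every $j$, then $h$ has a fixed point.
\end{lem}

\begin{lem}\label{lem:closed}
Let $h$ be an orientation preserving homeomorphism of $\R^2$, and suppose that $\R^2$ is covered by free closed squares with disjoint interiors. Then there is no cycle $(Q_j)_{j\in\Z/n\Z}$, $n\geq1$, of these squares such that $h(Q_j)$ meets $Q_{j+1}$ for every $j$.
\end{lem}

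\begin{proof}
Take a shortest cycle. Then $h(Q_j)$ meets $Q_m$ only if $m=j+1$. Choose $x_j\in Q_j$ with $h(x_j)\in Q_{j+1}$. By the previous sentence, neither $x_j$ nor $h(x_{j-1})$ lies in a square $Q_m$ with $m\neq j$. Join these two points by a polygonal arc, possibly a single point, which lies in $\Int(Q_j)$ except for its ends. The arcs are free and pairwise disjoint, so thin disk neighborhoods of them satisfy the hypothesis of Lemma \ref{lem:franks}. But $h$ has no fixed point, because free sets cover the plane.
\end{proof}

\subsection{Chains in the annulus}\label{subsec:annulus}
Let $\mathbb{A}=\R/\Z\times\R$, and let $T$ be the translation of $\R^2$ by $(1,0)$. Let $h$ be a homeomorphism of $\mathbb{A}$ isotopic to the identity, with a lift $\widehat h$. Assume that for some integer $N\geq1$,
\begin{equation}\label{eq:N}
T^{-k}\widehat h\ \text{ has no fixed point when }|k|\geq N .
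\end{equation}

Every $x\in\mathbb{A}$ has a disk neighborhood $V$ whose lifts are free for all these maps $T^{-k}\widehat h$. Indeed, if $h(x)\neq x$, take $V$ free for $h$. Otherwise $\widehat h(\widehat x)=T^j(\widehat x)$ with $|j|<N$, and for small $V$ the only translate of a lift $\widehat V$ that meets $\widehat h(\widehat V)$ is $T^j(\widehat V)$.

Cut each band $\R/\Z\times[j,j+1]$, $j\in\Z$, into equal closed squares, so small that each lies in such a neighborhood. These squares are the \emph{tiles}. They form a countable, locally finite family. Fix a lift $\widehat B$ of each tile $B$.

Draw an \emph{arrow $B\to B'$ of width $w\in\Z$} whenever $\widehat h(\widehat B)$ meets $T^w(\widehat B')$. A \emph{chain} $c$ is a finite, possibly empty, sequence of consecutive arrows. Its \emph{length} $l(c)$ is the number of arrows, and its \emph{width} $w(c)$ is the sum of their widths. Two tiles are \emph{equivalent} if each can be reached from the other by a chain.

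\begin{prop}\label{prop:potential}
There are integer-valued functions $k,p_+,p_-$ on the set of tiles, with $k$ positive and constant on each equivalence class, such that
\[
\pm w\leq k(B)+p_\pm(B')-p_\pm(B)
\]
for every arrow $B\to B'$ of width $w$ between equivalent tiles.
\end{prop}

\begin{proof}
First, no nonempty closed chain satisfies $w(c)=k\,l(c)$ with $k\in\Z$ and $|k|\geq N$. Indeed, if such a chain had tiles $B_0,\dots,B_n=B_0$ and widths $w_1,\dots,w_n$, then the squares $T^{w_1+\dots+w_j-jk}(\widehat B_j)$ would form a cycle for $T^{-k}\widehat h$, contrary to Lemma \ref{lem:closed}.

Now fix a class and a tile $B_0$ in it. We claim that for some integer $k\geq N$,
\begin{equation}\label{eq:cycles}
\pm w(c)-k\,l(c)\leq0\quad\text{for all closed chains $c$ based at $B_0$.}
\end{equation}
We may assume that there is a nonempty such chain $c_0$. Choose $k\geq N$ with $|w(c_0)|<k\,l(c_0)$, and fix a sign $\varepsilon$. Then $r_0=k\,l(c_0)-\varepsilon w(c_0)$ is positive. If $r=\varepsilon w(c)-k\,l(c)$ were positive too, then $r_0$ copies of $c$ followed by $r$ copies of $c_0$ would give a closed chain with $w=\varepsilon k\,l$. This is impossible, so \eqref{eq:cycles} holds.

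For $B$ in the class, put $k(B)=k$ and
\[
p_\pm(B)=\sup\{\pm w(c)-k\,l(c)\mid c\text{ is a chain from $B_0$ to $B$}\}.
\]
The supremum is finite: append to $c$ a fixed chain from $B$ to $B_0$ and apply \eqref{eq:cycles}. Appending instead an arrow $B\to B'$ of width $w$ gives $p_\pm(B')\geq p_\pm(B)\pm w-k$.
\end{proof}

\section{The Linking Number of a Recurrent Point}\label{sec:linking}

\subsection{Definition}
Fix distinct $a,b\in\Fix(f)$, and put
\[
A=\mathbf{S}\setminus\{a,b\},\qquad M'=M\setminus\pi(\{a,b\}).
\]
The set $M'$ is $F$-invariant. It has full measure because $\mu$ has no atom in $\FixC$. Let $J=(J_t)$ be an isotopy of $\wM$ from the identity to $f$ that fixes $a$ and $b$, for example
\begin{equation}\label{eq:J}
J_t(x)=a+(b-a)\frac{\wF_t(x)-\wF_t(a)}{\wF_t(b)-\wF_t(a)} .
\end{equation}
Let $\gamma$ be a path in $\wM$ from $a$ to $b$. Intersection numbers are normalized so that $\gamma\wedge\Gamma=1$ when $\Gamma$ is a small positive circle around $a$.

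Let $z\in M'$ be recurrent, and take $U\subset M'$ and $\sigma_n$ as in Section \ref{sec:notation}. For each $x\in\pi^{-1}(z)$, follow $J^n(x)$ by the lift of $\sigma_n$ that starts at $f^n(x)$. The ends of these paths define a permutation of $\pi^{-1}(z)$, and only finitely many of the paths meet a given compact set. Their sum is therefore a locally finite $1$-cycle $\Gamma_n$ in $\wM$, which avoids $a$ and $b$.

\begin{defn}[{\cite[Section 4]{W1}}]
The \emph{linking number} $i(a,b,z)$ is the limit along returns of $\frac1n\,\gamma\wedge\Gamma_n$, when this limit exists.
\end{defn}

\subsection{The displacement function}
Consider the smooth map $\frac1{2\pi}\arg\frac{x-a}{x-b}$ from $A$ to $\R/\Z$. Outside a disk containing $a$ and $b$ in its interior, it has a real determination that vanishes at $\infty$. Multiply this determination by a smooth cutoff function equal to $1$ near the disk and to $0$ near $\infty$. We obtain a smooth map $\theta:A\to\R/\Z$, which vanishes near $\infty$ and equals $\frac1{2\pi}\arg\frac{x-a}{x-b}$ near $a$ and $b$. Along a cycle in $\C\setminus\{a,b\}$, the variation of $\theta$ and the intersection number with $\gamma$ are both equal to the winding number around $a$ minus the winding number around $b$.

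Let $\delta(x)\in\R$ be the variation of $\theta$ along $J(x)$. Then
\begin{equation}\label{eq:delta}
\delta\text{ is continuous on $A$,}\quad\delta=0\text{ near }\infty,\quad\delta\equiv\theta\circ f-\theta\pmod1 .
\end{equation}
As $A$ is connected, these properties determine $\delta$, so $\delta$ does not depend on $J$. For the isotopy \eqref{eq:J} we have $\frac{J_t(x)-a}{J_t(x)-b}=\frac{\wF_t(x)-\wF_t(a)}{\wF_t(x)-\wF_t(b)}$. Hence
\begin{equation}\label{eq:fixed}
\delta(c)=i(a,c)-i(b,c)\qquad\text{for }c\in\Fix(f)\setminus\{a,b\}.
\end{equation}
We define $\varphi=\pi_*\delta$, a continuous function on $M'$.

\begin{lem}\label{lem:birkhoff}
Along every return sequence of $z$, we have $\gamma\wedge\Gamma_n-S_n\varphi(z)\to0$. Thus $i(a,b,z)$ is the limit along returns of $\frac1nS_n\varphi(z)$, and one exists exactly when the other does. In particular, it is independent of $J$, $\gamma$ and $U$.
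\end{lem}

\begin{proof}
Take a closed disk $D\subset\C$ that contains $\gamma$ and outside which $\theta=0$. The finitely many paths of $\Gamma_n$ that meet $D$ can be completed to a finite cycle by paths outside $D$. So $\gamma\wedge\Gamma_n$ is the total variation of $\theta$ along $\Gamma_n$, counted with signs. The paths $J^n(x)$ contribute $S_n\varphi(z)$. The lifts of $\sigma_n$ contribute $\eta(z)-\eta(F^n(z))$, where $\eta$ is a continuous real determination of $\pi_*\theta$ on $U$. This term tends to $0$.
\end{proof}

\begin{prop}\label{prop:properties}
The following identities hold whenever their right-hand sides are defined.
\begin{enumerate}
\item For distinct $a,b,c\in\Fix(f)$,
\[
i(b,a,z)=-i(a,b,z),\qquad i(a,c,z)=i(a,b,z)+i(b,c,z).
\]
\item If $\pi(a)=\pi(b)$ and $z\in M'$, then $i(a,b,z)=[\pi(\gamma)]\wedge\rho_{M,I}(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Reversing $\gamma$ gives the first identity. For the second, use the same disk and cutoff for the three pairs, so that $\theta_{ac}=\theta_{ab}+\theta_{bc}$. By \eqref{eq:delta}, the function $\delta_{ac}-\delta_{ab}-\delta_{bc}$ on $\mathbf{S}\setminus\{a,b,c\}$ is continuous, integer-valued and zero at $\infty$. It therefore vanishes, and Lemma \ref{lem:birkhoff} applies.

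(2) Evaluation at $\pi(a)$ is a fibration $\mathrm{Homeo}(M)\to M$, and the loop $I(\pi(a))$ is contractible. So $I$ is homotopic, with fixed ends, to an isotopy $I'$ that fixes $\pi(a)$. Take for $J$ the lift of $I'$. Then $\Gamma_n$ is the sum of all lifts of the loop $I'^{\,n}(z)\sigma_n$, which is homotopic to $I^n(z)\sigma_n$. Hence $\gamma\wedge\Gamma_n=[\pi(\gamma)]\wedge[I^n(z)\sigma_n]$. Divide by $n$ and pass to the limit.
\end{proof}

\section{Boundedness and Existence}\label{sec:bounded}

We keep the notation of Section \ref{sec:linking}.

\subsection{Boundedness up to coboundaries}

\begin{prop}\label{prop:key}
In each of the cases \textup{(i)}, \textup{(ii)} and \textup{(iii)}, there are a constant $C$ and locally bounded Borel functions $v_\pm:M'\to\R$ such that
\begin{equation}\label{eq:key}
\pm\varphi\leq C+v_\pm\circ F-v_\pm\qquad\mu\text{-almost everywhere.}
\end{equation}
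In case \textup{(i)}, the functions $\delta$ and $\varphi$ are bounded.
\end{prop}

\begin{proof}[Proof in case \textup{(i)}]
Write $x=a+r\zeta$ with $|\zeta|=1$. The differential $Df(a)$ is invertible. As $r\to0$, the angle $\theta(f(x))-\theta(x)$ thus converges to $\frac1{2\pi}\arg\frac{Df(a)\zeta}{\zeta}$, uniformly in $\zeta$. The same argument applies at $b$, with the opposite sign. So $\theta\circ f-\theta$ extends continuously to the compact annulus obtained by adding a circle at each end of $A$, and so does its real determination $\delta$. Hence $\delta$ is bounded. Since it vanishes near $\infty$, the function $\varphi$ is bounded too, and we take $v_\pm=0$.
\end{proof}

\begin{proof}[Proof in cases \textup{(ii)} and \textup{(iii)}]
Identify $A$ with $\mathbb{A}$ so that $T$ corresponds to a positive circle around $a$ and both coordinates of $\infty$ are irrational. Lifting $J$ to $\R^2$ gives a lift $\widehat f$ of $f|_A$. Lift $\theta$ to $\widehat\theta:\R^2\to\R$. Then $\widehat\theta\circ T=\widehat\theta+1$, and
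\[
\delta(x)=\widehat\theta(\widehat f(\widehat x))-\widehat\theta(\widehat x)
\]
for every lift $\widehat x$ of $x\in A$. If $\widehat f(\widehat x)=T^k(\widehat x)$, then $x$ is fixed by $f$ and $k=\delta(x)$. By \eqref{eq:fixed} and the WB-property, these integers are bounded. Thus \eqref{eq:N} holds for $h=f|_A$, and we have the tiles and the functions $k,p_\pm$ of Section \ref{subsec:annulus}.

\smallskip
\emph{Step 1: potentials on $A$.}
Enumerate the tiles. For $x\in A$, let $B_x$ be the first tile containing $x$, and from now on let $\widehat x$ be the lift of $x$ in $\widehat B_x$. By the choice of coordinates, $\infty\in\Int(B_\infty)$. Put
\[
u_\pm(x)=p_\pm(B_x)\pm\widehat\theta(\widehat x).
\]
These functions are Borel, locally bounded on $A$, and constant near $\infty$. Subtracting constants, we make them vanish near $\infty$.

Let $y=f(x)$, and define $w$ by $\widehat f(\widehat x)=T^w(\widehat y)$. Then $B_x\to B_y$ is an arrow of width $w$, and $\delta(x)=w+\widehat\theta(\widehat y)-\widehat\theta(\widehat x)$. If $B_x$ and $B_{f(x)}$ are equivalent, Proposition \ref{prop:potential} therefore gives
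\begin{equation}\label{eq:upstairs}
\pm\delta(x)\leq k(B_x)+u_\pm(f(x))-u_\pm(x).
\end{equation}

\smallskip
\emph{Step 2: $B_x$ and $B_{f(x)}$ are equivalent for $\wmu$-almost every $x$.}
For a tile $B$, let $R=R_B$ be the union of the tiles reachable from $B$. It is closed and contains $B$. Every tile that meets $f(R)$ is reachable from $B$, so $f(R)\subset\Int(R)$. If $B_\infty$ is reachable from $B$, then $A\setminus R$ is a bounded subset of $\C$, and otherwise $R$ is. So $R$ or its complement has finite measure. Since $f$ preserves $\wmu$ and $f(R)\subset R\subset f^{-1}(R)$, it follows that
\begin{equation}\label{eq:null}
\wmu\big(f^{-1}(R_B)\setminus f(R_B)\big)=0 .
\end{equation}
Take $x$ outside these countably many null sets, and let $B=B_{f(x)}$. Then $x\in f^{-1}(R_B)$, hence $x\in f(R_B)$, and so $B_x$ is reachable from $B_{f(x)}$. The arrow of Step 1 goes in the other direction.

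\smallskip
\emph{Step 3: there is a constant $k_0$ with $k(B_x)\leq k_0$ for $\wmu$-almost every $x$.}
In case (ii), the open set $\Int(R_B)\setminus f(R_B)$ is null by \eqref{eq:null}, hence empty. So $f(R_B)$ is open, closed and nonempty, and it must be all of $A$. Every tile is then reachable from every other, and $k$ is constant.

In case (iii), put $\kappa(z)=\max_{\pi(x)=z}k(B_x)$ for $z\in M'$. This is finite, because all but finitely many lifts of $z$ lie in $\Int(B_\infty)$. By Step 2, $\kappa\circ F=\kappa$ almost everywhere. By ergodicity, $\kappa$ is almost everywhere constant.

\smallskip
\emph{Step 4: summing over the fibers.}
Let $K\subset\wM$ be a compact set outside which $\delta$, $u_\pm$ and $u_\pm\circ f$ all vanish. By \eqref{eq:upstairs} and Steps 2 and 3,
\[
\pm\delta\leq k_0\mathbf{1}_K+u_\pm\circ f-u_\pm\qquad\wmu\text{-almost everywhere,}
\]
since outside $K$ both sides are zero. Applying $\pi_*$ gives \eqref{eq:key}, with $v_\pm=\pi_*u_\pm$ and $C=k_0\sup\pi_*\mathbf{1}_K$.
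\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:exists}
In each of the three cases, $i(a,b,z)$ exists and lies in $[-C,C]$ for $\mu$-almost every $z$, and it is a measurable function of $z$.
\end{prop}

\begin{proof}
The function $\psi=\varphi-v_+\circ F+v_+$ is at most $C$ almost everywhere. Birkhoff's theorem holds for functions bounded above, with $-\infty$ allowed as a limit. So $\frac1nS_n\psi$ converges almost everywhere to a measurable function $\psi^*$ with values in $[-\infty,C]$. Almost every $z\in M'$ is recurrent and satisfies \eqref{eq:key} along its whole forward orbit, so that
\[
-Cn-v_-(F^n(z))+v_-(z)\ \leq\ S_n\varphi(z)\ =\ S_n\psi(z)+v_+(F^n(z))-v_+(z).
\]
Along a return sequence the numbers $v_\pm(F^n(z))$ stay bounded. Hence $\frac1nS_n\varphi(z)$ tends to $\psi^*(z)$ along every return sequence, and $\psi^*(z)\geq-C$. By Lemma \ref{lem:birkhoff}, $i(a,b,z)=\psi^*(z)$.
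\end{proof}

\section{The Action Function}\label{sec:action}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) is Proposition \ref{prop:exists}.

\smallskip
(2) We may assume that $\Fix(f)$ contains a point $o$. Define the \emph{action difference} by $i_\mu(a,b)=\int_Mi(a,b,z)\,\dd\mu(z)$ for $a\neq b$, and $i_\mu(a,a)=0$. Put $l_\mu(a)=i_\mu(a,o)$. Integrating Proposition \ref{prop:properties}(1) gives
\[
i_\mu(a,b)=l_\mu(a)-l_\mu(b).
\]
If $a\neq b$ and $\pi(a)=\pi(b)$, then Proposition \ref{prop:properties}(2) gives
\[
i_\mu(a,b)=[\pi(\gamma)]\wedge\rho_{M,I}(\mu)=0 .
\]
Thus $l_\mu=L_\mu\circ\pi$ for a function $L_\mu$ on $\FixC$. It satisfies \eqref{eq:action}, which determines it up to a constant.

\smallskip
(3) Fix distinct $a,b\in\Fix(f)$. We are in case (i), so $\delta$ and $\varphi$ are bounded. By Lemma \ref{lem:birkhoff} and Birkhoff's theorem,
\[
i_\mu(a,b)=\int_M\varphi\,\dd\mu=\int_{\wM}\delta\,\widetilde\omega=\int_{\wM}\delta\,\dd\lambda .
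\]
Let $\beta=\dd\theta$, so that $\dd\delta=f^*\beta-\beta$. The closed forms $\beta$ and $f^*\beta$ vanish near $\infty$. They are $O(1/r)$ at distance $r$ from $\{a,b\}$, and their periods around $a$ and $b$ are $1$ and $-1$. In particular, all the integrals below converge absolutely.

We apply Stokes' theorem twice outside the disks of radius $r$ around $a$ and $b$, and let $r\to0$. For the form $\delta\lambda$, the boundary terms are $O(r)$. Using the change of variables $f$ and then \eqref{eq:W}, we obtain
\[
\int_{\wM}\delta\,\dd\lambda=\int_{\wM}(\beta-f^*\beta)\wedge\lambda=\int_{\wM}f^*\beta\wedge(f^*\lambda-\lambda)=-\int_{\wM}\dd(Wf^*\beta).
\]
By the second application, the last expression equals
\[
\lim_{r\to0}\left(\oint_{|x-a|=r}Wf^*\beta+\oint_{|x-b|=r}Wf^*\beta\right)=W(a)-W(b),
\]
where both circles are positively oriented. By \eqref{eq:W} and \eqref{eq:action},
\[
L_\mu(\pi(a))-L_\mu(\pi(b))=\mathcal{A}_H(\pi(a))-\mathcal{A}_H(\pi(b)).\qedhere
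\]
\end{proof}

\end{document}
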